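\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\h{\mathrm{h}}
\newcommand\PP{{\mathcal P}}
\newcommand\II{{\mathcal I}}
\newcommand\LL{{\mathcal L}}
\newcommand\eps{\varepsilon}
\newcommand\rt{\tilde r}
\DeclareMathOperator{\covol}{covol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Integral points on modular curves]{Bounding integral points on modular curves by a small power of the level}
\author{Claude}
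\date{Autonomous unpublished manuscript}

\begin{abstract}
On a modular curve of level $N$ with at least three cusps, the $j$-invariant of an $S$-integral point over a number field of degree $d$ is shown to have height $O(N^{\max\{d,\,1+d/2\}+\eps})$, effectively. If the curve covers a non-trivial modular curve of large prime level $\ell$, the height is at most $\ell^{1+d/2+\eps}|D|^{1/2+\eps}p^{\eps}$, where $D$ is the discriminant of the field and $p$ is the largest prime below $S$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subseteq\GL_2(\Z/N\Z)$ be a subgroup with $-1\in G$. It determines a modular curve $X_G$ over $\Q(\zeta_N)^{\det G}$, with $\nu_\infty(G)$ cusps. Take a number field $K_0\supseteq\Q(\zeta_N)^{\det G}$, of degree $d_0$ and discriminant $D_0$, and a set $S_0$ of $s_0$ places of $K_0$ which includes the infinite ones. Let $p$ be the largest prime below $S_0$, or $1$ if there is none. A point $P\in X_G(K_0)$ is \emph{$S_0$-integral} if $j(P)$ is an $S_0$-integer, and $\h(P)$ denotes the absolute logarithmic height of $j(P)$.

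Bilu \cite{Bi95} observed that Baker's method bounds $\h(P)$ when $\nu_\infty(G)\ge3$; see \cite{Bi02,BI} for other modular curves. Sha \cite{Sha} made this quantitative, and Cai \cite{Cai} computed the absolute constant in his theorem. Their bound grows like $\exp(cN\log N)$, and contains the factors $|D_0|^{\varphi(N)/2}$ and $p^{d_0N}$. For $X_0(\ell)$, Cai \cite{Cai0} has a bound of the shape $\exp(c\,\ell^4\log\ell)$. For $X_{\rm ns}^+(\ell)$ over $\Q$, the bound of Bajolet and Sha \cite{BS} is polynomial in $\ell$ when $(\ell-1)/2$ has a bounded divisor greater than $2$, and exponential in general. Under Runge's condition, that the cusps fall into more than $s_0$ Galois orbits, Zywina \cite{Zy} improved the bound of Bilu and Parent \cite{BP} to $N^{12}\log N$.

We prove that, without Runge's condition, $\h(P)$ is bounded by a small power of $N$ whose exponent does not depend on $S_0$.

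\begin{theorem}\label{main1}
Suppose that $\nu_\infty(G)\ge3$, and let $\eps>0$. Every $S_0$-integral point $P$ of $X_G$ satisfies
$$
\h(P)\le(2|D_0|p)^{C}\,N^{\max\{d_0,\,1+d_0/2\}+\eps},
$$
where $C$ is effective and depends only on $s_0$ and $\eps$.
\end{theorem}

Over $\Q$ the exponent is $3/2+\eps$. For most curves more is true. Call a prime $\ell\ge17$ dividing $N$ \emph{deficient} if $G\bmod\ell$ does not contain $\SL_2(\F_\ell)$. One such prime controls the height, whatever the level and the number of cusps.

\begin{theorem}\label{main2}
For $\eps>0$ there is an effective $\ell_0=\ell_0(s_0,\eps)$ such that, if $G$ has a deficient prime $\ell\ge\ell_0$, then every $S_0$-integral point $P$ of $X_G$ satisfies
$$
\h(P)\le\ell^{\,1+d_0/2+\eps}\,|D_0|^{1/2+\eps}\,p^{\eps}.
$$
If $G$ has a deficient prime $\ell<\ell_0$, then $\h(P)\le(2|D_0|p)^C$ with an effective $C=C(s_0,\eps)$.
\end{theorem}

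With several deficient primes the level disappears altogether.

\begin{theorem}\label{main3}
If $G$ has at least $d_0+3$ deficient primes, then every $S_0$-integral point $P$ of $X_G$ satisfies $\h(P)\le(2|D_0|p)^C$ with an effective $C=C(s_0)$.
\end{theorem}

\begin{remark}
Some dependence on $N$ is necessary in Theorem \ref{main1}. For $a\in\Z$ put $N=2(a^2+3a+9)$. The cubic $x^3-ax^2-(a+3)x-1$ of Shanks \cite{Shanks} defines a cyclic subfield of $\Q(\zeta_N)$. Hence $y^2=x^3-ax^2-(a+3)x-1$ gives a rational point on a curve $X_G$ of level $N$ which is a twist of $X(2)$, and its $j$-invariant is $128N$.

When $G$ has a deficient prime, one does expect a bound free of $N$. This amounts to Serre's uniformity question for $S_0$-integral $j$-invariants, and we do not prove it. For a non-CM integral point of $X^+_{\rm ns}(\ell)$ over $\Q$, the isogeny estimate of \cite{LF} and Theorem \ref{main2} leave the range $\ell\ll\h(P)\ll\ell^{3/2+\eps}$. Also, our constants depend on $s_0$, so we claim no improvement on \cite{Sha} for fields whose degree is comparable with $N$.
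\end{remark}

The earlier proofs produce one small linear form in logarithms, and pay the full regulator of a field of degree about $d_0N$. We use almost all the modular units at once, and pay only the $n$-th root of the regulator of a cyclic extension of degree $n$ (Theorem \ref{baker}). That simultaneous linear forms allow one to extract such a root is known from Loxton \cite{Lox}, Philippon and Waldschmidt \cite{PW}, and Gaudron \cite{Gau}. In our situation, however, both the degree and the number of logarithms are proportional to $n$, and every factor $n^{cn}$ in the constants would raise the exponent of $\ell$. The work lies in avoiding all such factors. The framework is Schneider's method with Laurent's interpolation determinants, as presented in \cite{Wal}. Philippon's zero estimate \cite{Phi} is replaced by Proposition \ref{zero}, which keeps his idea of an obstructing subgroup, and uses slope filtrations of lattices \cite{Gra} and the reverse Minkowski theorem \cite{RSD}.

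\section{Notations and conventions}

Absolute values extend the usual ones of $\Q$. Each place of a number field $K$ is extended once and for all to $\bar K$. We write $p_v$ for the residue characteristic of $v$, with $p_v=1$ if $v$ is infinite. If $S$ is a set of places of $K$ and $L/K$ is finite, the $S$-units of $L$ and their regulator $R_S(L)$ refer to all places above $S$. The \emph{length} of a polynomial at $v$ is the sum of the absolute values of its coefficients.

A non-cuspidal $K$-point of $X_G$ with $j\ne0,1728$ comes from an elliptic curve $E/K$ whose Galois image on $E[N]$ lies in $G$, for a suitable basis and up to transposition, and conversely. We always discard the two values $j=0,1728$.

A \emph{lattice} is a free $\Z$-module of finite rank with a Euclidean norm. Quotients are taken by saturated sublattices and carry the quotient norm. The \emph{radius} of a finite subset is the largest norm of its elements.

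For spaces $\mathcal U,\mathcal V$ of functions on a set, $\mathcal U\mathcal V$ is the span of the products, so that $\dim\mathcal U\mathcal V\le\dim\mathcal U\dim\mathcal V$. Let $a\ge a'\ge0$ and $T\ge1$ be integers, and $b\ge1$. There are at most $8^ab^{a'}$ monomials of total degree $\le ab$ in $a'$ variables. Dividing exponents by $T$ with remainder, we obtain, for polynomials in $a'$ variables,
\begin{equation}\label{division}
\{\text{total degree}\le abT\}\subseteq\mathcal U\cdot\{\text{each partial degree}<T\},\qquad\dim\mathcal U\le8^ab^{a'}.
\end{equation}
All constants and all rates of convergence below are effective.

\section{Preparations}

\subsection{Siegel functions}\label{siegel}
Let $\ell\ge5$ be prime and $E/K$ an elliptic curve with invariant $j$. For $R\in E[\ell]\setminus\{0\}$, let $u(R)\in\bar K^\times$ be the value at $(E,R)$ of the $12\ell^2$-th power of the Siegel function. The following facts are in \cite[Chapter 2]{KL} and \cite[Sections 2--4]{BP}.

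We have $u(gR)=g(u(R))$ for $g\in\Gal(\bar K/K)$. Let $w$ be a place which is infinite or has $|j|_w>1$. Uniformize $E$ at $w$, with $\tau$ in the standard fundamental domain if $w$ is infinite. Let $\xi$ be an $\ell$-th root of the parameter $q$, so that $\ell\log|\xi|_w^{-1}=\log^+|j|_w+O(1)$, and let $\zeta$ be a primitive $\ell$-th root of unity. Write $R=(a,b)$, with $0\le a,b<\ell$, for the point $\xi^a\zeta^b$. Then, with $B_2(x)=x^2-x+1/6$,
\begin{equation}\label{product}
u(R)=\xi^{6\ell^3B_2(a/\ell)}\prod_{i\ge0}\bigl((1-\xi^{i\ell+a}\zeta^b)(1-\xi^{(i+1)\ell-a}\zeta^{-b})\bigr)^{12\ell^2}.
\end{equation}
At every place $w$ of $\bar K$,
\begin{equation}\label{size}
\log|u(R)|_w=-6\ell^2B_2(a/\ell)\log^+|j|_w+O(\ell^2\log\ell).
\end{equation}
Here the main term is read as $0$ when $|j|_w\le1$, and the error vanishes for finite $w\nmid\ell$.

\subsection{Regulators}
If $L$ has degree $e\ge2$ over $\Q$, then by \cite[Lemma 3]{BG} and Siegel's estimate for $h_LR_L$ (see \cite[Section 2]{Cai}),
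\begin{equation}\label{reg}
R_S(L)\ll e^2\Bigl(\frac{\log|D_L|}{e-1}\Bigr)^{e-1}|D_L|^{1/2}\prod_{\mathfrak P}\log\mathcal N\mathfrak P,
\end{equation}
where $\mathfrak P$ runs over the finite primes of $L$ above $S$.

\subsection{Matrices close to small rank}
Liouville's inequality will be used in the following form.

\begin{lemma}\label{rank}
Let $L/K$ be a Galois extension of number fields of degree $n$, and $d=[K:\Q]$. Let $S$ be a finite set of places of $K$ including the infinite ones, $v$ a place of $L$ above $S$, and $F\ge1$. Let $M$ be a matrix with at most $e^F$ columns, whose entries are $S$-integers of $L$ of absolute value at most $e^F$ at all places above $S$. Suppose that, for at least $\theta n>0$ elements $\tau\in\Gal(L/K)$, the matrix $\tau(M)$ is entrywise within $\exp(-10d|S|F/\theta)$ of a matrix over $\bar L_v$ of rank at most $\rho$. Then $M$ has rank at most $2\rho$.
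\end{lemma}

\begin{proof}
Let $\Delta\neq0$ be a minor of order $k>2\rho$. It is bounded by $e^{2kF}$ at all places above $S$. For $\tau$ as in the statement, write $\tau(M)$ as a matrix of rank $\le\rho$ plus an error, and expand $\tau(\Delta)$ by multilinearity. Each non-zero term has at least $k/2$ columns from the error, so
$$
\log|\tau(\Delta)|_v\le4kF-5d|S|kF/\theta .
$$
The product formula for the $S$-integer $\mathcal N_{L/K}\Delta$ now gives $0\le4d|S|nkF-5d|S|nkF$, which is absurd.
\end{proof}

\section{A zero estimate}

Fix $0<\eta<1$ and $A'\ge1$. In this section $U\to\infty$, and $n$ is a positive integer with $n\le U^{A'}$.

A \emph{pair} is a lattice $Q$ together with a subspace $V\subseteq Q\otimes\Q$. Put $\bar Q=Q/(Q\cap V)$ and
$$
\rho=\operatorname{rank}Q,\quad r=\operatorname{rank}\bar Q,\quad\rt=r+\eta\rho,\quad\deg Q=-\log\covol Q,\quad b(Q)=\deg\bar Q.
$$
Sublattices and quotients become pairs by intersecting $V$ and by taking its image. The quantities $\rho,r,\rt,\deg$ are additive. For a saturated sublattice $\Lambda$ the map $\bar\Lambda\to\bar Q$ is injective and does not increase norms, whence
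\begin{equation}\label{b}
b(\Lambda)+b(Q/\Lambda)\le b(Q).
\end{equation}

We say that $Q$ is \emph{$\mu$-ample} if all its quotients, including $Q$, satisfy $\deg\ge\mu\rt$. It is \emph{semistable of slope $\mu$} if moreover $\deg Q=\mu\rt(Q)$. By taking a non-zero quotient with $\deg/\rt$ minimal and repeating with the kernel, we filter any pair with semistable graded pieces. Their slopes increase from the top quotient to the bottom sublattice.

\emph{Coordinates} $x_1,\dots,x_r$ on $Q$ are a basis of $\operatorname{Hom}(\bar Q,\Z)$. Let $\PP_T$ be the space of polynomials of degree $<T$ in each coordinate. For a finite $X\subset Q$, let $d(X,T)$ be the dimension of the restriction to $X$ of the polynomials of total degree $\le T$ in the coordinates.

\begin{proposition}\label{zero}
Let $Q$ be a $\mu_0$-ample pair with $0<\mu_0\le A'\log U$, $\rho\le A'n$ and $b(Q)\le A'n\log U$. Let $X_0$ be the set of its points of norm at most $\sqrt n(\log U)^3$. Then, in any coordinates,
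$$
\dim(\PP_T|_{X_0})\ge T^{r}U^{-o(n)}\qquad\text{for all integers } 1\le T\le e^{\mu_0}U^{-\eta}.
$$
\end{proposition}

All pairs in the proof have rank at most $A'n$. Put $c=(\log U)^2$.

\begin{lemma}\label{cover}
A $0$-ample pair $Q$ has covering radius at most $c\sqrt\rho$. It has coordinates with $\|x_l\|\ge1$ and $\sum_l\log\|x_l\|\le b(Q)+O(r\log U)$.
\end{lemma}

\begin{proof}
Regev and Stephens-Davidowitz \cite{RSD} proved that the covering radius of a lattice of rank $\rho$ is at most $O(\log^{3/2}(2\rho))$ times the maximum of $\sqrt k\,(\covol Q')^{1/k}$ over its quotients $Q'$ of rank $k\geq 1$. This gives the first claim. A primitive integral form $x$ defines a quotient of covolume $1/\|x\|$, so $\|x\|\ge1$. Finally, by Minkowski's second theorem the dual of $\bar Q$ has a basis with $\prod\|x_l\|\le r^{2r}e^{b(Q)}$.
\end{proof}

\begin{lemma}\label{glue}
Let $Q$ be filtered with $0$-ample graded pieces $Q_a$, and let $X_a\subset Q_a$ have radius at most $R\sqrt{\rho(Q_a)}$. Then some $X\subset Q$ of radius at most $(R+c)\sqrt{\rho(Q)}$ satisfies $d(X,\sum T_a)\ge\prod d(X_a,T_a)$ for all $T_a\geq 0$.
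\end{lemma}

\begin{proof}
Let $Q_1$ be the bottom piece, and let $X^*\subset Q/Q_1$ be given by induction. Lift each point of $X^*$ so that its component along $Q_1$ has norm at most $c\sqrt{\rho(Q_1)}$, and add $X_1$ to each lift. The bound for the radius follows from Pythagoras' theorem. Polynomials coming from $Q/Q_1$ are constant on the fibres, and those of degree $\le\sum_{a>1}T_a$ take arbitrary values on some $d(X^*,\sum_{a>1}T_a)$ fibres. On each fibre, the polynomials of degree $\le T_1$ span a space of dimension $d(X_1,T_1)$. Now take products.
\end{proof}

\begin{lemma}\label{branch}
Let $q\ge3$ be prime, $r\ge1$, and let $X'\subset q\Z^r$ be finite and non-empty, with $\sum_l\log^+|x_l|\le2cr$ on $X'$. Let $X$ be a union of translates of $X'$, one in each class of $\Z^r/q\Z^r$. Then, for each integer $T\ge1$,
$$
d(X,7cqrT)\ge\tfrac12\,8^{-r}q^r\,d(X',rT).
$$
\end{lemma}

\begin{proof}
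By \eqref{division} there are $k\ge8^{-r}d(X',rT)$ monomials in $\PP_T$ and $k$ points of $X'$ giving a non-zero determinant. As $k\le T^r$, this determinant is at most $e^{3crTk}$ in absolute value. Hence at least $k/2$ elementary divisors of the matrix have $q$-adic valuation at most $f=\lfloor6crT\rfloor$.

For each translation vector $\gamma$ and each of these monomials $M$, the polynomial
$$
M(x-\gamma)\prod_l\bigl(1-(x_l-\gamma_l)^{q-1}\bigr)^{q^f}
$$
is congruent modulo $q^{f+1}$ to $M(x-\gamma)$ on the class of $\gamma$, and to $0$ on the other classes. Expand it in the $\Z$-basis $\prod_lx_l^{a_l}(x_l^q-x_l)^{i_l}$, where $0\le a_l<q$, and delete the terms with $\sum i_l>f$. The values modulo $q^{f+1}$ do not change, and the degree becomes at most $q(r+f)\le7cqrT$. The matrix of values of these polynomials is congruent modulo $q^{f+1}$ to a block diagonal matrix with $q^r$ copies of the previous one. So its rank is at least $q^rk/2$.
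\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Choose a prime $q$ such that $\lambda=\log q$ lies between $\sqrt{\log U}$ and $\sqrt{\log U}+1$. Put
$$
D=\lceil7cq\rceil,\quad\omega=\frac{\eta}{4A'},\quad\theta=\frac{\omega\eta}\lambda,\quad\Phi_i(\mu)=\exp\bigl(\theta((1+\omega)i\lambda+\lambda/\eta-\mu)\bigr).
$$
We claim that, for $0\le i\le A'\sqrt{\log U}$, every semistable pair $Q$ of slope $\mu\ge0$ contains a set $X$ of radius at most $2ic\sqrt\rho$ with
\begin{equation}\label{claim}
\log d(X,rD^i)\ge i\bigl(\lambda r-\lambda\rt\,\Phi_i(\mu)-\lambda b(Q)/c-3\rho\bigr).
\end{equation}
Note that $b(Q)\ge0$. If $i=0$, or $\mu<\lambda/\eta$, or $b(Q)\ge cr$, then $X=\{0\}$ will do.

Otherwise let $Q'\subset Q$ be the inverse image of $q\bar Q$. It has index $q^r$ and contains $qQ$. So each quotient of $Q'$ contains $q$ times the corresponding quotient of $Q$, and $Q'$ is $(\mu-\lambda/\eta)$-ample. Every sublattice of $Q$ has $\deg\le\mu\rt$. Therefore the semistable pieces $Q_a$ of $Q'$ have slopes $\mu_a\geq0$ with
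$$
0\le\mu-\mu_a\le\lambda/\eta,\qquad\sum_a\rt(Q_a)(\mu-\mu_a)=\lambda r\le\lambda\rt.
$$
Since $e^x\le1+(1+\omega)x$ on $[0,\omega]$, it follows that
$$
\sum_a\rt(Q_a)\Phi_{i-1}(\mu_a)\le\rt\,\Phi_{i-1}(\mu)\bigl(1+(1+\omega)\theta\lambda\bigr)\le\rt\,\Phi_i(\mu).
$$
Also $\sum b(Q_a)\le b(Q')\le b(Q)$ by \eqref{b}. By induction and Lemma \ref{glue}, there is $X'\subset Q'$ of radius at most $(2i-1)c\sqrt\rho$ such that $\log d(X',rD^{i-1})$ is at least $i-1$ times the bracket in \eqref{claim}. Translate $X'$ by representatives of $Q/Q'$ of norm at most $c\sqrt\rho$. As $b(Q)<cr$, Lemma \ref{branch} applies in the coordinates of Lemma \ref{cover}. It adds at least $\lambda r-3\rho$ to the logarithm of the dimension, and \eqref{claim} follows.

Now let $Q$ and $T$ be as in the proposition, and take $i=\lfloor(\log T)/\lambda\rfloor$. The semistable pieces of $Q$ have slopes at least $\mu_0$, and $\Phi_i(\mu_0)\le U^{-\theta\eta/2}=o(1)$. Thus \eqref{claim}, \eqref{b} and Lemma \ref{glue} give $d(X_0,rD^i)\ge T^rU^{-o(n)}$. Since $D^i\le TU^{o(1)}$, we conclude by \eqref{division}.
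\end{proof}

\section{Baker's inequality for conjugate units}

\begin{theorem}\label{baker}
For each integer $A\ge2$ there is an effective $n_0(A)$ with the following property. Let $S$ be a set of at most $A$ places of a number field $K$, including the infinite ones. Let $L/K$ be cyclic of degree $n\ge n_0(A)$. Let $v$ be a place of $L$ above $S$, with $L_v=K_v$ if $v$ is finite, and let $U>1$ satisfy $n,p_v\le U^A$.

Let $t\ge n/A$, and let $\alpha_1,\dots,\alpha_t,\beta_1,\dots,\beta_t$ be $S$-units of $L$ of height at most $U^A$, with $\alpha_1,\dots,\alpha_t$ multiplicatively independent. Suppose that, for some $\xi\in\bar L_v^\times$ and integers $o_{l,\sigma}$ with $|o_{l,\sigma}|\le U^A$,
\begin{equation}\label{hyp}
\bigl|\sigma^2(\alpha_l)\,\sigma(\beta_l)^{-1}\xi^{-o_{l,\sigma}}-1\bigr|_v\le e^{-U}\qquad(1\le l\le t,\ \sigma\in\Gal(L/K)).
\end{equation}
Then $R_S(L)\ge U^{(1-1/A)t}$.
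\end{theorem}

We assume that $R_S(L)<U^{(1-1/A)t}$ and derive a contradiction. Positive numbers $\eta,\kappa,\delta$ are chosen in this order, each small enough in terms of $A$ and the preceding ones, with $\eta\le1/(10A)$. Then $n$, and with it $U$, is taken large. Constants implied by $O(\cdot)$ depend only on $A$, and $o(\cdot)$ refers to $n\to\infty$. We identify $\Gal(L/K)$ with the additive group $\Z/n\Z$, and write its action exponentially.

\subsection{Preparation of the lattice}
Let $\mathcal E$ be a complement to the roots of unity in the $S$-units of $L$. Raising $\alpha_l,\beta_l,\xi$ to a power $O(n^2)$, we may assume $\alpha_l,\beta_l\in\mathcal E$. This costs a factor $U^{O(1)}$ in the heights and in \eqref{hyp}. Put $J=2A$, $m=(J+1)n$ and $\Gamma=\mathcal E^{J+1}$, written additively. For $\gamma=(\gamma_0,\dots,\gamma_J)\in\Gamma$ define
$$
y_{i,a}(\gamma)=\gamma_i^{\,a}\quad(0\le i\le J,\ a\in\Z/n\Z),\qquad\chi_\sigma=\prod_{i=0}^Jy_{i,2^i\sigma}.
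$$
Extend each $w\in S$ to $L$, using $v$ for the place below it. Let $\LL_w(\gamma)\in\R^m$ be the vector of the $\log|y_{i,a}(\gamma)|_w$, and put $\|\gamma\|^2=\sum_{w\in S}|\LL_w(\gamma)|^2$. This norm is at most that of the usual logarithmic embedding, so
\begin{equation}\label{covol}
\covol\Gamma\le\bigl(\sqrt{An}\,R_S(L)\bigr)^{J+1}\le U^{(1-1/(2A))Jt+O(1)}.
\end{equation}
Non-zero vectors have norm at least $U^{-O(1)}$, by Dobrowolski's theorem \cite{Dob}.

\begin{lemma}\label{random}
There are $Z\subset\Z/n\Z$ and $I\subset\{0,\dots,J\}\times\Z/n\Z$, both of size $O(\kappa n)$, such that for every $(i,a)\notin I$ at least $\kappa^{J+1}n/2$ elements $\sigma\in Z$ satisfy
$$
\bigl(i',\,a+(2^{i'}-2^i)\sigma\bigr)\in I\qquad\text{for all }i'\ne i.
$$
\end{lemma}

\begin{proof}
Put each element into $Z$ independently with probability $\kappa$. For given $(i,a)$, count the $\sigma\in Z$ with $a+(2^{i'}-2^i)\sigma\in Z$ for all $i'\ne i$. The mean is at least $\kappa^{J+1}n$. The event for one $\sigma$ is independent of all but $O(1)$ of the others, so the variance is $O(n)$. By Chebyshev's inequality, the expected number of $(i,a)$ with count below $\kappa^{J+1}n/2$ is bounded in terms of $A$ and $\kappa$. So for some $Z$ with $|Z|\le2\kappa n$ there are at most $\kappa n$ such $(i,a)$. Let $I$ consist of these and of $\{0,\dots,J\}\times Z$.
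\end{proof}

Put $k=|Z|$. For $1\le l\le t$ and $1\le i\le J$, consider the element of $\Gamma$ with $\gamma_i=\alpha_l$, $\gamma_{i-1}=\beta_l^{-1}$ and other components trivial. These $Jt$ elements are independent, as one sees from the last non-trivial component of a combination. On this element $\chi_\sigma$ is close to a power of $\xi$, by \eqref{hyp} for $2^{i-1}\sigma$. Cancelling the powers of $\xi$ for all $\sigma\in Z$ imposes $k$ linear equations with coefficients $U^{O(1)}$. Apply Siegel's lemma repeatedly, each time to $2k$ of our elements which are independent modulo the solutions already found. We get $t_1\ge Jt-2k$ independent vectors of norm at most $U^{O(1)}$, which we call \emph{relations}, on which $|\chi_\sigma-1|_v\le e^{-U/2}$ for all $\sigma\in Z$.

Next we make small logarithms $\lambda_\sigma$ of the $\chi_\sigma$, $\sigma\in Z$, available. Put $W=U^{7A}$.
\begin{itemize}
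\item If $v$ is infinite, let $\tilde\Gamma$ be the group of $(\gamma,(\lambda_\sigma))\in\Gamma\times\C^Z$ with $e^{\lambda_\sigma}=\chi_\sigma(\gamma)$, with squared norm $\|\gamma\|^2+W^2\sum|\lambda_\sigma|^2$. It is an extension of $\Gamma$ by $(2\pi i\Z)^k$, and the quadratic form on $\Gamma$ is altered by a form of rank $\le k$ and size $U^{O(1)}$.
\item If $v$ is finite, let $\tilde\Gamma\subseteq\Gamma$ be defined by $|\chi_\sigma-1|_v\le W^{-1}$ for $\sigma\in Z$, and put $\lambda_\sigma=\log\chi_\sigma$. It is obtained by cutting with the $k$ integral forms $\operatorname{ord}_v\chi_\sigma$, of norm $O(1)$, and then passing to a subgroup of index $U^{O(k)}$. Here we use $L_v=K_v$.
\end{itemize}
In both cases $\covol\tilde\Gamma\le U^{O(k)}\covol\Gamma$, and the relations lift to vectors of $\tilde\Gamma$ of norm $U^{O(1)}$ with $|\lambda_\sigma|_v\le2e^{-U/2}$. By Minkowski's theorem,
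\begin{equation}\label{lower}
\text{every sublattice of $\tilde\Gamma$ of rank $i$ has covolume at least }U^{-O(i)}.
\end{equation}

Consider $\tilde\Gamma\otimes\Q_v$, with the Euclidean norm if $v$ is infinite, and the sup norm in a basis of $\tilde\Gamma$ if $v$ is finite. Let $V_i$ be the largest norm of an exterior product of $i$ relations. Then $V_i\le U^{O(n)}$, and $V_{t_1}\ge U^{-O(n)}$ by \eqref{lower}. (For finite $v$, \eqref{lower} bounds the index of the span of the relations in its saturation.) Hence $V_{t_0}/V_{t_0-1}\ge U^{-O(1/\kappa)}$ for some $t_0\ge t_1-\kappa n$. Let $\Gamma_0$ be the saturation of the span of $t_0$ relations realizing $V_{t_0}$. By Cramer's rule, a vector of norm $\le1$ in $\Gamma_0\otimes\Q_v$ has coefficients at most $V_{t_0-1}/V_{t_0}$ on these relations. So $\lambda_\sigma$ has norm at most $e^{-U/3}$ on $\Gamma_0\otimes\Q_v$.

Let $\pi$ be a projection of norm $1$ onto this subspace, and put $z_\sigma=\lambda_\sigma\circ(1-\pi)$. The linear forms $z_\sigma$, $\sigma\in Z$, vanish on $\Gamma_0$ and have norm at most $W^{-1}$. On points of $\tilde\Gamma$ of Euclidean norm at most $U^A$ we have
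\begin{equation}\label{approx}
|z_\sigma|_v\le U^{-6A},\quad\chi_\sigma=e^{z_\sigma}(1+\omega_\sigma),\quad e^{z_\sigma}=\chi_\sigma(1+\omega'_\sigma),\quad|\omega_\sigma|_v,|\omega'_\sigma|_v\le e^{-U/4}.
\end{equation}

\subsection{Using the zero estimate}
Put $H=\lceil U^{1-1/(4A)}\rceil$ and $\mu_0=\log H+2\eta\log U$. Regard $\tilde\Gamma$ as a pair, with subspace $\Gamma_0\otimes\Q$ and with norm $\|\cdot\|/H$. Since $\rho-r=t_0\ge Jt-O(\kappa n)$, we get from \eqref{covol}
\begin{align*}
\deg\tilde\Gamma-\mu_0\rt(\tilde\Gamma)&=t_0\log H-\log\covol\tilde\Gamma-O(\eta n\log U)\\
&\ge\bigl(t/2-O(\kappa n)-O(\eta n)\bigr)\log U\ge\frac{n\log U}{4A}.
\end{align*}
Here and below $\covol$ and $\|\cdot\|$ refer to the original norm. Let $\Lambda\subseteq\tilde\Gamma$ be a sublattice maximizing $\deg-\mu_0\rt$. It is $\mu_0$-ample by maximality. The last display and \eqref{lower} show that
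\begin{equation}\label{bigrank}
\operatorname{rank}\Lambda\ge c_0n,\qquad c_0=c_0(A)>0.
\end{equation}
Moreover $\covol\bar\Lambda\ge\covol(\Lambda+\Gamma_0)/\covol\Gamma_0\ge U^{-O(n)}$, so $b(\Lambda)=O(n\log U)$.

From now on $r=r(\Lambda)$, and $x_1,\dots,x_r$ are the coordinates of Lemma \ref{cover}. By that lemma, $\Lambda$ has covering radius at most $\sqrt nHU^{o(1)}$. By Proposition \ref{zero}, it contains a set $X_0$ of radius at most $\sqrt nHU^{o(1)}$ with
\begin{equation}\label{full}
\dim(\PP_T|_{X_0})\ge T^rU^{-o(n)}\qquad(1\le T\le HU^\eta).
\end{equation}
All functions below are restricted to
$$
X=\{\gamma\in\Lambda:\|\gamma\|\le\sqrt nHU^{3\delta}\}\supseteq X_0,
$$
on which \eqref{approx} holds. A Laurent monomial $x^ay^\mu$ with $0\le a_l<T$ and $|\mu_{i,a}|=O(T_1)$ takes $S$-integral values, and at every place $w$ of $L$ above $S$
\begin{equation}\label{entries}
\log|x^ay^\mu|_w\le O\bigl(nT\log U+nT_1HU^{3\delta}\bigr).
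\end{equation}

Let $x'_1,\dots,x'_r$ be orthonormal coordinates on $\bar\Lambda\otimes\R$ if $v$ is infinite, and $x'=x$ if $v$ is finite. Express the $z_\sigma$ in terms of $x'$, and let $\Delta_i$ be the largest absolute value at $v$ of a minor of order $i$ of the resulting matrix. By convention $\Delta_0=1$, and $\Delta_i=0$ for $i>\min\{k,r\}$. Put $V=U^{7\delta}$, and let $k_1\ge0$ be minimal with $\Delta_{k_1+1}<e^{-V}\Delta_{k_1}$. Suppose $\Delta_{k_1}$ is attained on the rows $Z_1\subseteq Z$ and the first $k_1$ columns. Cramer's rule gives:
\begin{itemize}
\item[(a)] each of $x'_1,\dots,x'_{k_1}$ is a combination of the $z_\sigma$, $\sigma\in Z_1$, and of $x'_{k_1+1},\dots,x'_r$, with coefficients at most $e^V$;
\item[(b)] each $z_\sigma$ equals $z'_\sigma+z''_\sigma$, where $z'_\sigma$ is a combination of the forms indexed by $Z_1$ with coefficients at most $1$, and $z''_\sigma$ is a linear form in $x'$ with coefficients at most $e^{-V}$.
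\end{itemize}

\begin{lemma}\label{thick}
We have $k_1=O(\delta n)$.
\end{lemma}

\begin{proof}
Put $B=\lceil U^\delta\rceil$ and $T_1=\lceil U^{9\delta}\rceil$. Let $f(T)$ be the dimension of the product of $\PP_T$ with the polynomials of degree $<T_1$ in each $y_{i,a}$. We shall show that
\begin{equation}\label{growth}
f(BT)\le e^{O(n)}B^{r-k_1}f(T)\qquad(HU^{4\delta}\le T\le HU^\eta).
\end{equation}

Put $Y=TT_1\le U^{1-1/(10A)}$. Let $\nu_0,\dots,\nu_{Y-1}$ list the integers $0,\dots,T_1-1$, each $T$ times. For $0\le b<Y$, let $e_b(z)$ be $b!$ times the divided difference of $\nu\mapsto e^{\nu z}$ at $\nu_0,\dots,\nu_b$. By the residue formula, $e_b$ is a rational polynomial in $z$ and $e^z$, of degrees $<T$ and $<T_1$, and of length $e^{O(Y\log Y)}$ at $v$. On the other hand
$$
e_b(z)=z^b\sum_{i\ge0}\frac{b!}{(b+i)!}\,h_i(\nu_0,\dots,\nu_b)\,z^i,
$$
where $h_i$ is the complete symmetric polynomial. The $i$-th coefficient of the sum is at most $(2Yp_v)^i$ at $v$.

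Put $\varrho=U^{-5A}$, and give power series the norm $\sum|a_i|_v\varrho^i$. The operator $z^{iY+b}\mapsto z^{iY}e_b(z)$ is within $1/2$ of the identity. Hence every power of $z$ has an expansion
$$
\sum_{i\ge0}\sum_{b<Y}c_{i,b}\,z^{iY}e_b(z),\qquad\sum|c_{i,b}|_v\varrho^{iY+b}\le2.
$$
Multiply such expansions together to expand any monomial in the $z_\sigma$, $\sigma\in Z_1$. As $|z_\sigma|_v\le\varrho/3$, deleting the terms with $\sum_\sigma i_\sigma>n$ causes an error of at most $4^n3^{-nY}$. What remains is a polynomial in the $z_\sigma$ and $e^{z_\sigma}$ of length $e^{O(nY\log U)}$. In it we substitute $e^{z_\sigma}=\chi_\sigma(1+\omega'_\sigma)$, and delete the terms of degree $>n$ in the $\omega'_\sigma$. This causes a further error of at most $e^{-nU/5}$.

By (a), a monomial of $\PP_{BT}$ is a polynomial in $(z_\sigma)_{\sigma\in Z_1}$ and $x'_{k_1+1},\dots,x'_r$, of degree $\le rBT$ and length $e^{O(nBTV)}=e^{o(nY)}$. Let $M$ be the matrix of values on $X$ of the monomials defining $f(BT)$. By \eqref{entries} its entries are bounded by $e^{o(nY)}$. We have shown that each column of $M$ is within $e^{-nY}$ of the product of the following spaces:
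\begin{itemize}
\item polynomials of degree $\le n$ in the $z_\sigma^Y$, and of degree $\le n$ in the $\omega'_\sigma$;
\item polynomials of total degree $\le rBT$ in $x'_{k_1+1},\dots,x'_r$;
\item polynomials of degree $<T$ in each $z_\sigma$, $\sigma\in Z_1$;
\item polynomials of total degree $O(nT_1)$ in the $y_{i,a}$.
\end{itemize}
The $x'_l$ and $z_\sigma$ are linear in $x$. So, by \eqref{division}, this product has dimension at most $e^{O(n)}B^{r-k_1}f(T)$. Galois conjugation only permutes the columns of $M$. Thus Lemma \ref{rank} applies with $\theta=1$, and gives \eqref{growth}.

Iterate \eqref{growth} from $T_0=\lceil HU^{4\delta}\rceil$ to the last $T_*=B^iT_0\le HU^\eta$. With \eqref{full} we obtain
$$
T_*^rU^{-o(n)}\le f(T_*)\le U^{o(n)}(T_*/T_0)^{r-k_1}\,T_0^r\,T_1^m.
$$
Therefore $(\eta-5\delta)k_1\le9\delta m+o(n)$.
\end{proof}

\subsection{Eliminating the multiplicative variables}
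Now put $T_1=\lceil U^\delta\rceil$. For a set $\II$ of indices $(i,a)$, let $g(\II)$ be the dimension of the product of $\PP_H$ with the polynomials of degree $<T_1$ in each variable indexed by $\II$. Let $g$ be its value for the set of all indices. Conjugation by $\tau\in\Z/n\Z$ turns the matrix of monomials for $\II$ into that for $\II+\tau=\{(i,a+\tau):(i,a)\in\II\}$. In particular $g(\II+\tau)=g(\II)$.

\begin{lemma}\label{upper}
We have $g\le H^rU^{O(\kappa\delta n)}$.
\end{lemma}

\begin{proof}
Let $\II\supsetneq I$. Call $(i,a)\in\II\setminus I$ \emph{removable at $\tau$} if, for some $\sigma\in Z$, we have $a+\tau=2^i\sigma$ and $(i',2^{i'}\sigma-\tau)\in I$ for all $i'\ne i$. Let $\II_\tau$ be $\II$ without these indices. Put $\theta=\kappa^{J+1}2^{-J-2}$. By Lemma \ref{random}, each index in $\II\setminus I$ is removable at $2\theta n$ or more values of $\tau$. Hence at least $\theta n$ values of $\tau$ satisfy
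\begin{equation}\label{shrink}
|\II_\tau\setminus I|\le(1-\theta)|\II\setminus I|.
\end{equation}

If $(i,a)$ is removable at $\tau$, then $y_{i,a+\tau}$ is $\chi_\sigma$ divided by variables indexed by $I+\tau$. So a monomial for $\II+\tau$ is the product of a monomial of $\PP_H$, a Laurent monomial with exponents $O(T_1)$ in the variables indexed by $\II_\tau+\tau$, and
$$
\prod_{\sigma\in Z}\chi_\sigma^{\mu_\sigma}=\exp\Bigl(\sum\mu_\sigma z'_\sigma\Bigr)\exp\Bigl(\sum\mu_\sigma z''_\sigma\Bigr)\prod(1+\omega_\sigma)^{\mu_\sigma},\qquad0\le\mu_\sigma=O(T_1).
$$
By (b) and \eqref{approx}, the arguments of the two exponentials are at most $U^{-3A}$ and $e^{-V/2}$. Truncate the first series at degree $nHU^{6\delta}$, the second at degree $nH$, and the last product at degree $n$ in the $\omega_\sigma$. In view of \eqref{entries}, the monomial changes by at most $\exp(-nHU^{6\delta}/2)$.

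The first series involves only $k_1$ linear forms in $x$. So, by \eqref{division}, the truncated functions lie in a space of dimension at most $e^{O(n)}U^{6\delta k_1}g(\II_\tau)$. Lemma \ref{rank}, with $F=nHU^{5\delta}$, and Lemma \ref{thick} now give
$$
g(\II)\le U^{O(\delta^2n)}g(\II_\tau)
$$
for some $\tau$ satisfying \eqref{shrink}.

Start with all indices and repeat. After a number of steps bounded in terms of $A$ and $\kappa$, we reach a set $\II$ of size $O(\kappa n)$, and then $g(\II)\le H^rT_1^{O(\kappa n)}$. As $\delta$ is small in terms of $\kappa$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{baker}}
We shall show that $g\ge H^rU^{c_1\delta n-o(n)}$, where $c_1>0$ depends only on $A$. For small $\kappa$ this contradicts Lemma \ref{upper}.

On $\Lambda\otimes\R$, the form $\|\cdot\|^2-\sum_w|\LL_w|^2$ is non-negative and has rank at most $2k$. Each $\LL_w$ has at most $m$ non-zero singular values, all $\le1$. Taking traces and using \eqref{bigrank}, we find $w\in S$ such that $\LL_w$ has at least $c_1n$ singular values $\ge c_1$.

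Put $H'=HU^\delta$. The image under $\LL_w$ of the ball of radius $\sqrt mH'U^\delta$ contains at least $(c_1U^\delta/20)^{c_1n}$ points at mutual distance $\ge20\sqrt mH'$. Round each of them to a point $H'\nu$ with $\nu\in\Z^m$, and round a preimage in the ball to a nearest point $\gamma_\nu\in\Lambda$. We obtain a set $\mathcal M\subset\Z^m$ of at least $U^{c_1\delta n-o(n)}$ vectors, of $\ell^1$-norm $O(nT_1)$ and at mutual distance $\ge19\sqrt m$. For $\nu\in\mathcal M$ we have $\gamma_\nu+X_0\subseteq X$ and
$$
|\LL_w(\gamma)-H'\nu|\le\sqrt mH'\qquad(\gamma\in\gamma_\nu+X_0).
$$

Consider the matrix with entries $x^a(\gamma)y^\mu(\gamma)$. Its rows are indexed by $\nu\in\mathcal M$ and $\gamma\in\gamma_\nu+X_0$, and its columns by $\mu\in\mathcal M$ and the monomials $x^a\in\PP_H$. By \eqref{division}, applied in each orthant, its rank is at most $e^{O(n)}g$. Choose $s_\mu\in\bar L_w$ with $\log|s_\mu|_w=H'|\mu|^2/2+O(1)$. Multiply each row by $s_\nu y^{-\nu}(\gamma)$ and each column by $s_\mu^{-1}$. The entries with $\mu=\nu$ become the integers $x^a(\gamma)$. For $\mu\ne\nu$, the logarithm of the absolute value at $w$ becomes at most
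$$
O(nH\log U)-\tfrac12H'|\mu-\nu|^2+\sqrt mH'|\mu-\nu|\le-mH'.
$$
Apply Lemma \ref{rank} over $\Q$ to the block diagonal matrix of the $x^a(\gamma)$, with $F=O(nH\log U)$. Its rank is therefore at most $e^{O(n)}g$. But $\PP_H$ is invariant under translation, so by \eqref{full} each of its $|\mathcal M|$ blocks has rank at least $H^rU^{-o(n)}$. This is the required bound. \qed

\section{The case of a large deficient prime}

We prove the first assertion of Theorem \ref{main2}. Implied constants now depend on $s_0$ and $\eps$, and $\ell$ is large; recall that $d_0\le2s_0$. Let $S$ be $S_0$ together with the places above $\ell$. Choose $v\in S_0$ with $|j(P)|_v$ maximal, and put $U=(\log|j(P)|_v)/(2\ell)$. Then $\h(P)\le2s_0\ell U$. If the assertion fails, then
\begin{equation}\label{U}
2s_0U>\ell^{d_0/2+\eps}|D_0|^{1/2+\eps}p^\eps.
\end{equation}
In particular $\ell$, $|D_0|$, $p$ and $\h(P)$ are at most $U^{O(1)}$.

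\subsection{Modular units}
Let $E/K_0$ correspond to $P$. For $\ell$ large in terms of $d_0$, its Galois image on $E[\ell]$ is not exceptional \cite[Section 1.1]{LF}. By the classification in \cite[Section 2]{Se72}, one of two cases occurs.
\begin{itemize}
\item \emph{Borel case.} There is a stable line, on which Galois acts by a character $\lambda$. The character $\lambda^{12}$ is unramified at the finite places not above $\ell$; see \cite{Mom}.
\item \emph{Cartan case.} The image normalizes a Cartan subgroup. Then there is a non-degenerate quadratic form $Q$ on $E[\ell]$ with $Q(gR)=\pm\det(g)Q(R)$.
\end{itemize}
We use the notation $\xi$, $\zeta$, $R=(a,b)$ of Section \ref{siegel} at the place $v$. Thus $|\xi|_v\ll e^{-2U}$.

\begin{lemma}
The line $a=0$ is not the stable line in the Borel case, and is not isotropic in the Cartan case.
\end{lemma}

\begin{proof}
Suppose it is. The product of the $u(R)$ over the non-zero points of the stable line, or of the two isotropic lines, lies in $K_0^\times$. At any place, the sum of $B_2(a/\ell)$ over the non-zero points of a line is $(\ell-1)/6$ for the line $a=0$, and exceeds $-1/6$ for the others. So \eqref{size} and the product formula give
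$$
(\ell-2)\log|j(P)|_v\le2d_0\h(P)+O(\ell\log\ell).
$$
Hence $\log|j(P)|_v\ll\log\ell$, contrary to \eqref{U}.
\end{proof}

In the Borel case, let $R_0$ be the point of the stable line with $a=1$. Put $\mathcal C=\F_\ell^\times/\{x:x^{12}=1\}$, let $\psi$ be $\lambda$ with values in $\mathcal C$, and for $k\in\mathcal C$ put
$$
u_k=\prod_{x\in k}u(xR_0),\qquad\beta_k=1.
$$
In the Cartan case, scale $Q$ so that $Q(0,1)=1$. Put $\mathcal C=\F_\ell^\times/\{\pm1\}$, let $\psi$ be the cyclotomic character with values in $\mathcal C$, and put
$$
u_k=\prod_{Q(R)\in k}u(R),\qquad\beta_k=\prod_{b^2\in k}(1-\zeta^b)^{12\ell^2}.
$$
Let $L/K_0$ be the cyclic extension cut out by $\psi$, and $n$ its degree. We view $\Gal(L/K_0)$ as a subgroup of $\mathcal C$. By Section \ref{siegel}, $u_k$ and $\beta_k$ are $S$-units of $L$ of height $U^{O(1)}$, and
$$
\sigma(u_k)=u_{k\sigma},\qquad\sigma(\beta_k)=\beta_{k\sigma^2}.
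$$
Let $o_k\in\Z$ be the sum of $6\ell^3B_2(a/\ell)$ over the points occurring in $u_k$. Then $|o_k|\le\ell^5$, and by \eqref{product}
\begin{equation}\label{near}
|u_k\beta_k^{-1}\xi^{-o_k}-1|_v\le e^{-U}.
\end{equation}
Applied to $k\sigma^2$, this is \eqref{hyp} for the units $u_k$ and $\beta_k$.

\begin{lemma}
Among the $u_k$ there are $n-2$ multiplicatively independent ones. If $v$ is finite, it splits completely in $L$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\mathcal C$ with $\chi^2\ne1$. Then $\sum_k\chi(k)o_k$ equals
$$
6\ell^3\sum_{a\ne0}\chi(a)B_2(a/\ell)\qquad\text{or}\qquad6\ell^3\sum_b\chi(Q(1,b))\sum_{a\ne0}\chi^2(a)B_2(a/\ell)
$$
in the two cases. The sum over $b$ is a Jacobi sum up to a root of unity, of modulus $\sqrt\ell$. For an even $\chi'\ne1$, the Fourier series of $B_2$ gives
$$
\Bigl|\sum_a\chi'(a)B_2(a/\ell)\Bigr|=\sqrt\ell\,|L(2,\chi')|/\pi^2\gg\sqrt\ell .
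$$
By \eqref{near}, $\log|u_k|_v=o_k\log|\xi|_v+O(\ell^2\log\ell)$. Hence $\sum_k\chi(k)\log|u_k|_v\ne0$.

So the row space of the matrix $(\log|\sigma(u_k)|_v)_{k,\sigma}$ contains the restriction of $\bar\chi$ to $\Gal(L/K_0)$ for every such $\chi$, and its rank is at least $n-2$. If $\sigma$ lies in the decomposition group of $v$, then $|u_{k\sigma}|_v=|u_k|_v$ for all $k$. This forces $\chi(\sigma)=1$, and taking $\chi$ faithful we get $\sigma=1$.
\end{proof}

\subsection{Using Baker's inequality}
The degree $n\le\ell$ tends to infinity with $\ell$, effectively. In the Cartan case $n\ge(\ell-1)/(2d_0)$. In the Borel case $E$ has a point of order $\ell$ over a field of degree at most $12d_0n$, and we apply Merel's theorem \cite{Mer}. Thus, for any fixed large $A$ and all large $\ell$, Theorem \ref{baker} yields
$$
R_S(L)\ge U^{(1-1/A)(n-2)}.
$$
Among finite places, $L/K_0$ is ramified only above $\ell$, and tamely. So $|D_L|\le(\ell^{d_0}|D_0|)^n$, and \eqref{reg} and \eqref{U} give
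$$
R_S(L)^{1/n}\ll(\ell^{d_0}|D_0|)^{1/2}(\log U)^{O(1)}\ll U^{1/(1+2\eps/d_0)}(\log U)^{O(1)}.
$$
If $A$ is chosen with $1-1/A>1/(1+2\eps/d_0)$, the two bounds are incompatible for large $\ell$. \qed

\section{The remaining cases}

Here the classical argument of \cite{Bi95,Sha} suffices, provided it is applied to a curve of bounded level over a well-chosen field. The group $\GL_2(\Z/M\Z)$ acts on the field of modular functions of level $M$ over $\Q(\zeta_M)$, hence on its places above $j=\infty$, which are the cusps of $X(M)$.

\begin{lemma}\label{fixed}
Let $G'\subseteq\GL_2(\Z/M\Z)$ contain $-1$ and have at least three orbits on the cusps of $X(M)$. Let $L/K_0$ be finite, and let $P'\in X_{G'}(L)$ be $S_0$-integral. Then $\h(P')\le(2p)^C|D_L|^{1/2+\eps}$, with $C$ depending only on $M$, $[L:K_0]$, $s_0$ and $\eps$.
\end{lemma}

\begin{proof}
By the Manin--Drinfeld theorem and taking norms, the function field of $X_{G'}$ contains two modular units $f_1,f_2$ which are independent modulo constants. We fix them once for each $G'$. Adding to $S_0$ the places above a fixed set of primes, we get a set $S$ for which the $f_i(P')$ are $S$-units of $L$.

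Assume $\h(P')$ is large, and choose $v$ with $|j(P')|_v$ maximal. Then $P'$ is $v$-adically near a cusp $c$. Some non-constant $f=f_1^{a_1}f_2^{a_2}$, depending only on $c$, has order $0$ at $c$. Its $q$-expansion gives
$$
0<|f(P')/f(c)-1|_v\ll|j(P')|_v^{-1/M},
$$
the left inequality holding because the fibre of $f$ over $f(c)$ is a fixed finite set. By \cite[Lemma 1]{BG}, $L$ has fundamental $S$-units whose heights are $\gg1$ with product $\ll R_S(L)$, and in which $f(P')$ has exponents $\ll\h(P')$. The inequalities of Matveev \cite{Mat} and Yu \cite{Yu} (see \cite[Section 3]{Cai}), applied in $L(\zeta_M)$, give $\h(P')\ll p^{O(1)}R_S(L)\log\h(P')$. Finally $R_S(L)\ll|D_L|^{1/2+\eps/2}(\log2p)^{O(1)}$ by \eqref{reg}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main2}}
Let $17\le\ell<\ell_0$ be deficient. Suppose first that $G\bmod\ell$ lies in a Borel subgroup. Following \cite{Bi02}, let $G'\subset\SL_2(\F_\ell)$ consist of the triangular matrices whose diagonal entries have order dividing $12$. It has $2(\ell-1)/\gcd(12,\ell-1)\ge4$ orbits on the cusps. Let $L$ be the extension of $K_0(\zeta_\ell)$ cut out by $\lambda^{12}$.

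Otherwise let $G'=(G\bmod\ell)\cap\SL_2(\F_\ell)$ and $L=K_0(\zeta_\ell)$. Then $|G'/{\pm1}|\le\max\{\ell+1,60\}$, so $G'$ has more than two orbits on the $(\ell^2-1)/2$ cusps.

In both cases $j(P)$ comes from an $L$-point of $X_{G'}$, and $|D_L|\le(2|D_0|)^{O(1)}$. Lemma \ref{fixed} completes the proof. \qed

\subsection{Proof of Theorem \ref{main1}}
By Theorem \ref{main2} we may assume that there is no deficient prime. Put
$$
\Pi=2\cdot3\cdot5\cdot7\cdot11\cdot13,\qquad a_0=2|\SL_2(\Z/\Pi^2\Z)|+2,\qquad M=\Pi^{a_0}.
$$
Raising the level by a bounded factor, we assume $M\mid N$. Let $G_1=G\cap\SL_2(\Z/N\Z)$. It contains the commutators of $G$, so it surjects onto $\SL_2(\F_\ell)$ for each $\ell\ge17$ dividing $N$. By \cite[IV.3.4]{Se68} it then contains the whole $\ell$-factor of $\SL_2(\Z/N\Z)$. So the cusps of $X_G$ are the orbits, on primitive vectors, of the open subgroup $H\subseteq\prod_{q\mid\Pi}\SL_2(\Z_q)$ determined by $G_1$.

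We claim that $H$ has at least three orbits already modulo $M$. If not, the subgroup $H'$ of its elements congruent to $1$ modulo $\Pi^2$ has at most $a_0-2$ orbits modulo $M$. So for some $2\le a<a_0$ it has equally many orbits modulo $\Pi^a$ and $\Pi^{a+1}$. This means that for primitive $x$ and arbitrary $y$ there is $g\in H'$ with $gx\equiv x+\Pi^ay\pmod{\Pi^{a+1}}$. Since $1+g+\dots+g^{\Pi-1}\equiv\Pi\pmod{\Pi^2}$, we get $g^\Pi x\equiv x+\Pi^{a+1}y\pmod{\Pi^{a+2}}$. By induction the orbits of $H$ are unions of classes modulo $\Pi^a$, so $\nu_\infty(G)\le2$. This proves the claim.

Let $\Sigma$ be the set of orbits of $G_1$ on the cusps of $X(M)$, so that $3\le|\Sigma|\le M^2$. The Galois representation attached to $P$ permutes $\Sigma$. This action factors through $G/G_1$, hence through the abelian group $\Gal(K_0(\zeta_N)/K_0)$. If some orbit has at least three elements, it is a torsor under an abelian group having a quotient of order $4$ or of odd prime order. If not, three elements of $\Sigma$ are fixed by a subgroup of index dividing $4$. Either way, a quotient of the action cuts out an extension $L/K_0$, of degree $1$, $2$, $4$ or a bounded odd prime, over which three disjoint non-empty subsets of $\Sigma$ are stable. Their common stabilizer $G'$ in $G\bmod M$ satisfies the hypothesis of Lemma \ref{fixed}, and $j(P)$ comes from an $L$-point of $X_{G'}$.

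At a finite place $w\notin S_0$ prime to $M$, the elliptic curve has potentially good reduction. So inertia acts on its $M$-torsion, modulo $\pm1$, through a group of order at most $3$. If $[L:K_0]\ge5$, then $w$ is unramified in $L$. If $[L:K_0]\le4$, then $w$ occurs in the relative discriminant with exponent at most $2$, and only if $w\mid N$. Hence $|D_L|\le(2|D_0|p)^{O(1)}N^{2d_0}$. Lemma \ref{fixed}, with $\eps/(2d_0)$ in place of $\eps$, gives $\h(P)\le(2|D_0|p)^{O(1)}N^{d_0+\eps}$. \qed

\subsection{Proof of Theorem \ref{main3}}
Singular moduli of degree at most $d_0$ are effectively bounded, by the theorem of Goldfeld, Gross and Zagier \cite{GZ}. So let $P$ be a non-CM point, and $\ell$ the least deficient prime. By Theorem \ref{main2} we may assume $\ell\ge\ell_0(s_0,1/4)$, and then all deficient primes are of Borel or Cartan type. By Le Fourn's isogeny estimate \cite[Theorem 5.2]{LF}, a product of $d_0+3$ such primes is $\ll(1+\h(P))^2$, with an effective constant depending only on $d_0$. Therefore
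$$
\ell^{d_0+3}\ll\ell^{d_0+5/2}(|D_0|p)^2 .
$$
So $\ell\ll(|D_0|p)^4$, and Theorem \ref{main2} gives the result. \qed

\end{document}
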